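\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\ta}{\widetilde\alpha}

\begin{document}

\noindent{\large\textbf{A short proof of the Heyde theorem for locally compact
Abelian groups without 2-dimensional tori}}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract}\\
Feldman extended Heyde's characterization of the normal law to second countable
locally compact Abelian groups with no subgroup topologically isomorphic to the
2-dimensional torus. His theorem says that the distributions in question are
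convolutions of a Gaussian distribution with a distribution on the subgroup
$G=\{x:2x=0\}$. We give a short proof of this theorem in full generality. We
split the random variables themselves into a vector part and a $G$-part. The
vector part is Gaussian by Cram\'er's theorem on the real line, and the
independence of the two parts is read off from the symmetry assumption.

\section{Introduction}

This note is concerned with the following result of G.~Feldman
\cite[Theorem 2.1]{Fe24}.

\begin{thmA}
Suppose that a second countable locally compact Abelian group $X$ has no
subgroup topologically isomorphic to the torus $\T^2$, and put
$G=\{x\in X:2x=0\}$. Suppose that a topological automorphism $\alpha$ of $X$
satisfies
\begin{equation}\label{ker}
\Ker(I+\alpha)=\{0\}.
\end{equation}
Consider independent $X$-valued random variables $\xi_1,\xi_2$ whose
distributions $\mu_1,\mu_2$ have characteristic functions without zeros. Assume
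that $L_2=\xi_1+\alpha\xi_2$ has a symmetric conditional distribution given
$L_1=\xi_1+\xi_2$. Then each $\mu_j$ is the convolution of a Gaussian
distribution on $X$ with a distribution on $G$.
\end{thmA}

The case $X=\R$ goes back to Heyde \cite{He}. Groups whose connected component
has dimension $1$ were treated in \cite{Fe23}. For other group versions of
Heyde's theorem see \cite{Fe05,My,Fe25,Fe26} and \cite[Chapter IV]{book}.

Our purpose is to give a simpler proof of Theorem A. The only earlier proof
known to us is that of \cite{Fe24}, where most of the work is caused by the
subgroup $G$. There one solves a difference equation on each coset of the
closure of the subgroup of doubled characters, which yields a Gaussian factor and a
periodic factor. The periodic factor is shown to be positive definite by means
of signed measures on quotients of $X$, and these quotients are controlled by
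the Baer--Fomin theorem. Finally one applies a theorem on the factors of
convolutions of Gaussian distributions with distributions on $G$, which rests on
\cite{Fe05}; see \cite[Lemmas 2.4--2.6 and 2.8]{Fe24}.

None of these steps is needed below. We first discard $G$ by multiplying by $2$,
so that the difference equation has only quadratic solutions. This is enough to
give each $\xi_j$ a vector coordinate and a $G$-coordinate. The symmetry
assumption provides two independent linear forms $P_1$ and $P_2$. The first
determines the $G$-coordinate of $\xi_1$, and the second determines its vector
coordinate up to an independent summand. Hence the two coordinates are
independent.

Several ingredients are known, and we reprove them in the form we need. The
independence of $P_1$ and $P_2$ is due to Myronyuk \cite[Lemma 3.8]{My}. The
method of lifting a Gaussian distribution to a vector space and applying
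Cram\'er's theorem there is Feldman's \cite{Fe77,Fe78}. The exclusion of circle
subgroups, the embedding of the product of a vector space and $G$ into $X$, and
the standard method of finite differences all appear in \cite{Fe24}. For
$X=\R\times G$, an identity close to our (\ref{indep}) occurs in the proof of
\cite[Theorem 2.1]{Fe23}, where it serves to show that certain entire functions
have no zeros.

\medskip

We now fix the notation. Throughout, $X$ is a second countable locally compact
Abelian group, $Y$ is its character group, and $(x,y)$ is the pairing between
them. The adjoint $\ta$ of $\alpha$ is given by $(\alpha x,y)=(x,\ta y)$. We
write $\Delta_hf(y)=f(y+h)-f(y)$ and $\hat\mu(y)=\int_X(x,y)\,d\mu(x)$. As in
\cite[Chapter IV]{Pa}, a distribution on $X$ is \emph{Gaussian} if its
characteristic function is $(x,y)e^{-\varphi(y)}$, where $x\in X$ and
$\varphi\ge0$ is a continuous solution of
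\begin{equation}\label{par}
\varphi(u+v)+\varphi(u-v)=2\varphi(u)+2\varphi(v),\qquad u,v\in Y.
\end{equation}
Constants count as normal random variables. The sign $\eqd$ means equality in
distribution, so the symmetry assumption of Theorem A reads
\begin{equation}\label{sym}
(L_1,L_2)\eqd(L_1,-L_2).
\end{equation}

Let $V$ be the real vector space of continuous homomorphisms $t:Y\to\R$, with
the topology of uniform convergence on compact sets. It is closed in $C(Y,\R)$
and is therefore a Polish space, as are $X$ and $G$. By Pontryagin duality, the
formula
$$
(\exp t,y)=e^{it(y)},\qquad y\in Y,
$$
defines a continuous homomorphism $\exp:V\to X$. We let $\alpha$ act on $V$ by
$(\alpha t)(y)=t(\ta y)$. Then $\exp(\alpha t)=\alpha\exp t$.

Besides duality and the uniqueness theorem for characteristic functions, we use
three classical results.
\begin{itemize}
\item \emph{The structure theorem} \cite[(24.30)]{HR}. The group $Y$ has an open
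subgroup of the form $\R^m\times K$ with $K$ compact.
\item \emph{The Lusin--Souslin theorem} \cite[Theorem 15.1]{Ke}. A continuous
injection between Polish spaces maps Borel sets to Borel sets. In particular,
its inverse is a Borel map on its image.
\item \emph{Cram\'er's theorem} \cite{Cr}. If the sum of two independent real
random variables is normal, then both are normal.
\end{itemize}

\section{Proof of the main theorem}

We prove Theorem A in the following form.

\begin{theorem}\label{main}
Under the assumptions of Theorem A, almost surely
\begin{equation}\label{split}
\xi_j=x_j+\exp\eta_j+\kappa_j,\qquad j=1,2,
\end{equation}
where $x_j\in X$, and $\eta_j$, $\kappa_j$ are random variables with values in
$V$ and $G$ respectively. Moreover, $\exp\eta_j$ has a Gaussian distribution and
is independent of $\kappa_j$.
\end{theorem}

The proof rests on three lemmas. The first one provides the coordinates.

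\begin{lemma}\label{coord}
Let $X$, $G$ and $\alpha$ be as in Theorem A. Then the homomorphism
$(t,g)\mapsto\exp t+g$ from $V\times G$ to $X$ is injective, and its image $M$
contains every $x$ with $2x\in\exp V$. The subgroups $\exp V$ and $M$ are Borel,
and the coordinates $t$ and $g$ are Borel functions on $M$.
\end{lemma}

\begin{proof}
Let $\exp t+g=0$, so that $\exp(2t)=0$. Suppose that $t\ne0$. Then the
homomorphism $r\mapsto\exp(rt)$ from $\R$ to $X$ is periodic and nonconstant, so
its image $C$ is a circle. The subgroup $C+\alpha C$ is a nontrivial quotient of
$\T^2$, hence a torus of dimension $1$ or $2$. Dimension $2$ is excluded, so
$C=C+\alpha C=\alpha C$. Thus $\alpha$ fixes the unique element $c$ of order $2$
in $C$, and $(I+\alpha)c=2c=0$, contrary to (\ref{ker}). Therefore $t=0$ and
$g=0$.

If $2x=\exp t$, then $x-\exp(t/2)\in G$, so $x\in M$. The last assertion follows
from the Lusin--Souslin theorem.
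\end{proof}

The second lemma is a version of the lifting theorem of \cite{Fe78}.

\begin{lemma}\label{lift}
Let $\varphi\ge0$ be a continuous even function on $Y$ such that $\varphi(0)=0$
and $\Delta_h\Delta_k\Delta_l\varphi=0$ for all $h,k,l\in Y$. Then there is a
$V$-valued random variable $\zeta$ such that every $\zeta(y)$ is normal with
mean $0$ and variance $2\varphi(y)$. In particular, $\exp\zeta$ has
characteristic function $e^{-\varphi}$.
\end{lemma}

\begin{proof}
The symmetric function $b(u,v)=\varphi(u+v)-\varphi(u)-\varphi(v)$ is additive
in each argument, because
$$
b(h+k,l)-b(h,l)-b(k,l)=\Delta_h\Delta_k\Delta_l\varphi(0)=0.
$$
Also $b(y,y)=-b(y,-y)=2\varphi(y)\ge0$. Hence $\sum c_ic_jb(y_i,y_j)\ge0$ for
integer $c_i$, and so for rational and for real $c_i$. Consequently there is a
real inner product space $H$, spanned by vectors $Ty$, $y\in Y$, such that
$\langle Tu,Tv\rangle=b(u,v)$. The map $T$ is additive since $b$ is biadditive,
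and it is continuous since $\|Tu-Tv\|^2=2\varphi(u-v)$.

Let $Y_0=\R^m\times K$ be an open subgroup of $Y$ with $K$ compact. The map $T$
is linear on $\R^m$, and it vanishes on $K$ because $T(K)$ is a bounded subgroup
of $H$. So $T$ maps each coset of $Y_0$ into a finite-dimensional subspace. As
$Y$ is second countable, there are at most countably many cosets. The
Gram--Schmidt process therefore gives an at most countable orthonormal family
$(e_n)$ which is an algebraic basis of $H$.

The functions $t_n(y)=\langle Ty,e_n\rangle$ belong to $V$. All but finitely
many of them vanish on a given coset of $Y_0$, and hence on a given compact set.
Take independent standard normal variables $\theta_n$. Then
$\zeta=\sum\theta_nt_n$ converges in $V$, and $\zeta(y)$ is normal with mean $0$
and variance $\sum t_n(y)^2=\|Ty\|^2=2\varphi(y)$.
\end{proof}

The third lemma contains all that we need from the symmetry assumption. Let
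$(\xi_1',\xi_2')$ be an independent copy of $(\xi_1,\xi_2)$. A prime on any
other random variable means that it is formed from this copy.

\begin{lemma}\label{forms}
Under the assumptions of Theorem A, the linear forms
$$
P_1=(I+\alpha)\xi_1+2\alpha\xi_2,\qquad P_2=2\xi_1+(I+\alpha)\xi_2
$$
are independent. Moreover, $2(P_j-P_j')\eqd\exp\zeta_j$ for $j=1,2$, where
$\zeta_j$ is a $V$-valued random variable such that every $\zeta_j(y)$ is
normal.
\end{lemma}

\begin{proof}
By (\ref{sym}),
$$
(P_1,P_2)=(\alpha L_1+L_2,\,L_1+L_2)\eqd(\alpha L_1-L_2,\,L_1-L_2)
=\bigl((\alpha-I)\xi_1,\,(I-\alpha)\xi_2\bigr).
$$
So $P_1$ and $P_2$ are independent, and $2(P_j-P_j')$ has characteristic
function $e^{-\varphi_j}$, where
$$
\varphi_j(y)=\psi_j\bigl(2(I-\ta)y\bigr),\qquad \psi_j=-\ln|\hat\mu_j|^2.
$$
The function $\varphi_j$ is continuous, even, nonnegative, and zero at $0$. By
Lemma \ref{lift}, it remains to show that its third differences vanish.

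Passing to characteristic functions in (\ref{sym}) gives
$$
\psi_1(u+v)+\psi_2(u+\ta v)=\psi_1(u-v)+\psi_2(u-\ta v),\qquad u,v\in Y.
$$
Take differences in the variable $(u,v)$ with the increments $(h,h)$,
$(\ta k,k)$ and $(-\ta l,l)$. They remove the third, the fourth and the second
term respectively, and leave
\begin{equation}\label{diff}
\Delta_{2h}\Delta_{(I+\ta)k}\Delta_{(I-\ta)l}\,\psi_j=0,\qquad h,k,l\in Y,
\end{equation}
for $j=1$. The increments $(h,\ta^{-1}h)$, $(k,k)$ and $(l,-l)$ remove the
fourth, the third and the first term, and leave (\ref{diff}) for $j=2$. The
subgroup $(I+\ta)Y$ is dense in $Y$, since its annihilator is
$\Ker(I+\alpha)=\{0\}$. By continuity, the middle increment in (\ref{diff}) may
be any element of $Y$. In particular, all three increments may be chosen freely
in $2(I-\ta)Y$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The assumptions are preserved if we interchange $\xi_1$ and $\xi_2$ and replace
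$\alpha$ by $\alpha^{-1}$. Indeed, $L_2$ becomes $\alpha^{-1}L_2$, and
$\Ker(I+\alpha^{-1})=\Ker(I+\alpha)$. It is therefore enough to carry out each
of the following steps for $j=1$.

\smallskip
\emph{1. The representation $(\ref{split})$.}
By Lemma \ref{forms}, both $2(P_1-P_1')$ and $2(P_2-P_2')$ lie almost surely in
the Borel subgroup $\exp V$. By Fubini's theorem, we can fix values of
$\xi_1',\xi_2,\xi_2'$ so that these two inclusions hold for $\mu_1$-almost every
value of $\xi_1$. Let $x_1$ be one such value, and put $z=2(\xi_1-x_1)$.
Subtracting the inclusions at $x_1$ from those at $\xi_1$, we get
$$
(I+\alpha)z\in\exp V,\qquad 2z\in\exp V\qquad\text{almost surely}.
$$
By Lemma \ref{coord}, the second inclusion gives $z=\exp t+g$ with $t\in V$ and
$g\in G$. By uniqueness of the coordinates, the first then gives
$(I+\alpha)g=0$, so $g=0$. Thus $2(\xi_1-x_1)\in\exp V$, and hence
$\xi_1-x_1\in M$. We define $\eta_1$ and $\kappa_1$ as the coordinates of
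$\xi_1-x_1$.

The pairs $(\eta_1,\kappa_1)$ and $(\eta_2,\kappa_2)$ are Borel functions of
$\xi_1$ and $\xi_2$ respectively, so one pair is independent of the other. Since
$2\kappa_j=0$, there are constants $c_1,c_2\in X$ such that
\begin{align}
P_1-c_1&=\exp\bigl((I+\alpha)\eta_1+2\alpha\eta_2\bigr)+(I+\alpha)\kappa_1,
\label{P1}\\
P_2-c_2&=\exp S+(I+\alpha)\kappa_2,\qquad\text{where }S=2\eta_1+(I+\alpha)\eta_2.
\label{P2}
\end{align}

\smallskip
\emph{2. The distribution of $\exp\eta_j$ is Gaussian.}
By (\ref{P2}) and Lemma \ref{forms}, $\exp\bigl(2(S-S')\bigr)\eqd\exp\zeta_2$.
Since $\exp$ has a Borel inverse on its image, $2(S-S')\eqd\zeta_2$. So for each
$y\in Y$ the variable $2(S-S')(y)$ is normal. It is the sum of $4\eta_1(y)$ and
a variable independent of $\eta_1(y)$. By Cram\'er's theorem, $\eta_1(y)$ is
normal.

The characteristic function of $\exp\eta_1$ is therefore
$e^{ia(y)-\varphi(y)}$, where $a(y)=\E\eta_1(y)$ and
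$\varphi(y)=\frac12\operatorname{Var}\eta_1(y)$. As $\eta_1(y)$ is additive in
$y$, the function $a$ is additive and $\varphi$ satisfies (\ref{par}). A
characteristic function is continuous, so $\varphi$ and $e^{ia}$ are continuous.
Hence $e^{ia(y)}=(x,y)$ for some $x\in X$, and $\exp\eta_1$ is Gaussian.

\smallskip
\emph{3. The variables $\exp\eta_j$ and $\kappa_j$ are independent.}
By (\ref{P1}), (\ref{P2}) and Lemma \ref{coord}, $(I+\alpha)\kappa_1$ is a Borel
function of $P_1$, and $S$ is a Borel function of $P_2$. The continuous
injection $I+\alpha$ has a Borel inverse on its image, so $\kappa_1$ itself is a
Borel function of $P_1$. Since $P_1$ and $P_2$ are independent, so are
$\kappa_1$ and $S$. Thus, for $w,y\in Y$,
$$
\E\bigl[(\kappa_1,w)\,e^{iS(y)/2}\bigr]
=\E[(\kappa_1,w)]\;\E\bigl[e^{iS(y)/2}\bigr].
$$
Here $S(y)/2=\eta_1(y)+N$, where $N=\frac12\eta_2((I+\ta)y)$ is independent of
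$(\eta_1,\kappa_1)$ and is normal by step 2. Cancelling the nonzero factor
$\E e^{iN}$ from both sides, we obtain
\begin{equation}\label{indep}
\E\bigl[(\kappa_1,w)(\exp\eta_1,y)\bigr]
=\E[(\kappa_1,w)]\;\E[(\exp\eta_1,y)],\qquad w,y\in Y.
\end{equation}
Hence $\kappa_1$ and $\exp\eta_1$ are independent.
\end{proof}

By Theorem \ref{main}, $\mu_j$ is the convolution of the Gaussian distribution
of $x_j+\exp\eta_j$ with the distribution of $\kappa_j$, which is carried by
$G$. This is Theorem A.

\begin{remark}
The absence of subgroups isomorphic to $\T^2$ was used only to prove the
injectivity in Lemma \ref{coord}. For $X=\T^2$ the map $\exp$ is the covering
$\R^2\to\T^2$, and the conclusion of Theorem A can fail
\cite[Theorem 3.1]{Fe24}.
\end{remark}

\end{document}
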